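\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Li}{{\rm Li}}
\newcommand{\Frob}{{\rm Frob}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\legen}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\begin{document}

\title{Counting the divisors of a second-order linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every positive integer divides some Fibonacci number, but this usually fails
when the initial values are changed. We prove an asymptotic formula for the
number $N(x)$ of integers $n \leq x$ that divide some term of a given
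non-torsion second-order recurrence. This solves the two-variable Artin problem
for composite moduli. The formula implies that
\[
  N(x) = \frac{x}{\log x}
  \exp\left( (B + o(1)) \frac{\log\log x}{\log\log\log x} \right),
\]
where $B$ is determined by densities of Bruckman--Anderson type. For Lagarias's
sequence $3, 1, 4, 5, 9, \ldots$ we compute $B$ and show that almost every
divisor divides only terms of odd index. The proof uses the Galois theory of a
one-dimensional torus and the recently proved extended Riemann hypothesis.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

The entry point of an integer $n$ in a sequence is the first index at which
$n$ divides a term. In the Fibonacci sequence every $n$ has an entry point
$Z(n)$. In the Lucas sequence an odd prime $p$ has one exactly when $Z(p)$ is
even, and Lagarias \cite{Lagarias} showed that these primes have density $2/3$.
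Cubre and Rouse \cite{CR} found the density of the primes with $m \mid Z(p)$ for
every $m$, confirming a conjecture of Bruckman and Anderson \cite{BA}. When
$m = q$ is prime this density is $q/(q^{2}-1)$. Extensions to other Lucas
sequences are given in \cite{Sanna1} and \cite{Cera}.

We ask how many integers have an entry point in a general recurrence of order
two. Let $u_{0}, u_{1}, a_{1}, a_{2}$ be integers, and let
\[
  u_{j+2} = a_{1} u_{j+1} + a_{2} u_{j} \qquad (j \geq 0).
\]
Put $\Delta = a_{1}^{2} + 4a_{2}$ and suppose that $a_{2}\Delta \neq 0$. If
$\theta_{1}, \theta_{2}$ are the roots of $X^{2} - a_{1}X - a_{2}$, then
\begin{equation}
\label{binet}
  u_{j} = \frac{\eta_{1}\theta_{1}^{j} - \eta_{2}\theta_{2}^{j}}
  {\theta_{1} - \theta_{2}}, \qquad
  \eta_{1} = u_{1} - u_{0}\theta_{2}, \quad \eta_{2} = u_{1} - u_{0}\theta_{1}.
\end{equation}
The sequence is \emph{non-torsion} if $\eta_{1}\eta_{2} \neq 0$ and the numbers
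$\theta_{1}/\theta_{2}$ and $\eta_{2}/\eta_{1}$ are multiplicatively independent.
This is the typical case, and we assume it from now on. It includes $a^{j} - b$
for multiplicatively independent integers $a$ and $b$. A \emph{divisor} of the
sequence is a positive integer that is prime to $a_{2}$ and divides some
$u_{j}$. (For the Fibonacci recurrence the first condition is empty.) Let $N(x)$
be the number of divisors up to $x$.

The prime divisors have a long history. Ward \cite{Ward} proved that there are
infinitely many. Finding their density is known as the two-variable Artin
problem. For $a^{j} - b$ it was solved by Stephens \cite{Stephens} and by Moree
and Stevenhagen \cite{MS1}. Lagarias asked about the sequence
\begin{equation}
\label{lagseq}
  u_{0} = 3, \quad u_{1} = 1, \quad u_{j+2} = u_{j+1} + u_{j},
\end{equation}
and this case was settled in \cite{MS2}. These density results assume the
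extended Riemann hypothesis (ERH), of which proofs have now appeared
\cite{ERH,ERH2}.

Composite divisors raise a new difficulty. In \eqref{lagseq}, we have
$3 \mid u_{j}$ exactly when $j \equiv 0 \pmod{4}$, and $7 \mid u_{j}$ exactly when
$j \equiv 5 \pmod{8}$. So $3$ and $7$ are divisors and $21$ is not. Moree counted
all the divisors of the torsion sequences $a^{j} + b^{j}$ and of the Lucas
numbers \cite{Moree1,Moree2}, where conflicts of this kind occur only modulo
powers of $2$. For a non-torsion sequence they occur modulo every large prime,
and we know of no earlier determination of even the order of magnitude of
$N(x)$. We obtain an asymptotic formula.

To state it, consider the torus
\[
  G : x_{1}^{2} - \Delta x_{2}^{2} = 1,
\]
with its group law written additively. The map
$(x_{1},x_{2}) \mapsto x_{1} + x_{2}\sqrt{\Delta}$ identifies $G$ with the
multiplicative group over $\Q(\sqrt{\Delta})$. Let $\alpha, \beta \in G(\Q)$
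correspond to $\theta_{1}/\theta_{2}$ and $\eta_{2}/\eta_{1}$. The Galois action on
the preimages of $\alpha$ and $\beta$ is described by a group $\Gamma$ of triples
$g = (t,b_{1},b_{2})$ with $t \in \Zh^{\times}$ and $b_{1}, b_{2} \in \Zh$ (see
Section~\ref{galois}). There is an even integer $M$ such that $\Gamma$ contains
every triple congruent to $(1,0,0)$ modulo $M$. We fix any such $M$. Let $\mu$ be
the Haar probability measure on $\Gamma$, and put
\[
  S(g) = \{ \nu \in \Zh : \nu b_{1} - b_{2} \in (t-1)\Zh \}.
\]
This set models the indices of the terms divisible by a prime with Frobenius
element $g$. For a residue class $r$ modulo $M$, define
\begin{align*}
  \delta_{k}(r) &= \mu^{k} \{ (g_{1}, \ldots, g_{k}) :
  S(g_{1}) \cap \cdots \cap S(g_{k}) \text{ meets } r + M\Zh \},\\
  E_{r}(y) &= \sum_{k=0}^{\infty} \delta_{k+1}(r) \frac{y^{k}}{k!}.
\end{align*}
The numbers $\delta_{k}(r)$ are Euler products that generalize Stephens's
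constant (see Lemma~\ref{euler}). Finally, let $w_{r}$ be the mean value, over
$j \equiv r \pmod{M}$, of
\[
  w(j) = \sum_{n \mid u_{j},\ \gcd(n,a_{2}) = 1} \frac{1}{n}.
\]
Lemma~\ref{small} shows that this mean exists. Our main result is the following.

\begin{thm}
\label{main}
Let $R$ be a nonempty set of residue classes modulo $M$. Let $N_{R}(x)$ be the
number of $n \leq x$, prime to $a_{2}$, that divide a term $u_{j}$ with
$j \bmod M$ in $R$. Then, as $x \to \infty$,
\[
  N_{R}(x) \sim \frac{x}{\log x} \sum_{r \in R} w_{r} E_{r}(\log\log x).
\]
\end{thm}

Taking every class gives the formula for $N(x)$. The proof uses ERH, and a
reader who prefers not to rely on the recent preprints \cite{ERH,ERH2} may read
our statements about $N_{R}(x)$ as conditional, like the earlier ones about
primes.

The size of the main term is governed by densities of the type computed in
\cite{CR}. Let $\rho_{r}$ be the density of the primes $p$ for which the order of
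$r\alpha - \beta$ in $G(\F_{p})$ is prime to $M$. We will see that it is positive
and depends only on $r \bmod M$. With $q$ running over primes and $\gamma$ denoting
Euler's constant, put
\begin{gather*}
  C = e^{-\gamma} \prod_{q} \left(1 - \frac{1}{(q-1)^{2}(q+1)}\right)
  = 0.34537\ldots,\\
  B_{r} = C \rho_{r} \prod_{q \mid M} \left(1 - \frac{q}{q^{2}-1}\right)^{-1}.
\end{gather*}

\begin{thm}
\label{growth}
We have $\log E_{r}(y) \sim B_{r}\, y/\log y$ as $y \to \infty$. Consequently,
with $B = \max_{r \in R} B_{r}$,
\[
  N_{R}(x) = \frac{x}{\log x}
  \exp\left( (B + o(1)) \frac{\log\log x}{\log\log\log x} \right).
\]
\end{thm}

The constant $C$ and this shape of growth were found by Erd\H{o}s, Pomerance and
Schmutz \cite{EPS} for the mean of Carmichael's function, and by Kurlberg and
Pomerance \cite{KP} for the mean multiplicative order. In both of those problems
the constant is always $C$. Here it depends on the sequence and on $r$. Since it
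sits in an exponent, a small difference between two values of $B_{r}$ has a large
effect.

\begin{thm}
\label{example}
For the sequence \eqref{lagseq} we have
\[
  B_{r} = \begin{cases}
    \frac{229}{218}\, C & \text{ if } r \text{ is odd,}\\[2pt]
    \frac{2126}{2071}\, C & \text{ if } r \text{ is even.}
  \end{cases}
\]
In particular, only $o(N(x))$ of its divisors up to $x$ divide a term of even
index.
\end{thm}

The divisors are rare, so in proving Theorem~\ref{main} we cannot discard a set
of integers merely because it has density zero. The key point is that a subfamily
of a compatible family of congruences is compatible. It follows that the
logarithm of a weighted count of compatible families is a Lipschitz function of
the weights (Lemma~\ref{partition}). This lets us replace the Frobenius elements
of the large primes by Haar measure, with a small \emph{relative} error. The same
lemma shows that the large prime factors of a typical divisor determine the index
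$j$ modulo every small integer. The small prime factors then contribute $w(j)$.

Section~\ref{back} collects the results we quote. In Section~\ref{modp} we express
divisibility in terms of $G(\F_{p})$, and in Section~\ref{galois} we study
$\Gamma$. Section~\ref{density} contains the estimates for primes and for the
coefficients $\delta_{k}(r)$. The three theorems are proved in
Section~\ref{count}.

\section{Background}
\label{back}

The letters $p$ and $q$ denote primes, and $P(n)$ is the largest prime factor of
$n$, with $P(1) = 1$. We write $L_{T}$ for the least common multiple of the
positive integers up to $T$. Residue classes are regarded as subsets of
$\Zh = \prod_{q} \Z_{q}$. Implied constants may depend on the sequence and on $M$.

ERH states that the nontrivial zeros of the Dedekind zeta function of every number
field have real part $1/2$ \cite{ERH,ERH2}. We use it only through the
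Lagarias--Odlyzko form of the Chebotarev density theorem.

\begin{thm}[ERH with \cite{Serre}, Th\'eor\`eme 4 and Proposition 6]
\label{cheb}
Let $K/\Q$ be a Galois extension of degree $D$ that is unramified at all primes
not dividing the positive integer $m$. If $F$ is a class function on $\Gal(K/\Q)$
and $X \geq 2$, then
\[
  \sum_{p \leq X,\ p \nmid m} F(\Frob_{p})
  = \frac{\Li(X)}{D} \sum_{\sigma} F(\sigma)
  + O\Big( X^{1/2} \log(DmX) \sum_{\sigma} |F(\sigma)| \Big).
\]
\end{thm}

We also need two facts from Kummer theory. Let $\zeta_{m} = e^{2\pi i/m}$.

\begin{thm}[\cite{Ribet}; see also \cite{PS}]
\label{kummer}
Let $K$ be a number field, and let $\xi_{1}, \xi_{2} \in K^{\times}$ be
multiplicatively independent. There is a $c > 0$ such that
$[K(\zeta_{m}, \xi_{1}^{1/m}, \xi_{2}^{1/m}) : K(\zeta_{m})] \geq c m^{2}$ for all
$m$.
\end{thm}

\begin{thm}[\cite{Schinzel}, Theorem 2]
\label{abelian}
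Let $K$ be a number field containing exactly $h$ of the $m$th roots of unity, and
let $\xi \in K^{\times}$. Then $K(\zeta_{m}, \xi^{1/m})/K$ is abelian if and only if
$\xi^{h}$ is an $m$th power in $K$.
\end{thm}

We use the estimates of Chebyshev and Mertens freely. By the Brun--Titchmarsh
inequality, there are $O(\Li(X)/\varphi(m))$ primes $p \leq X$ with
$p \equiv \pm 1 \pmod{m}$ when $m \leq X^{2/3}$. The same inequality and partial
summation give
\begin{equation}
\label{BT}
  \sum_{p \leq x,\ p \equiv \pm 1 \ (\mathrm{mod}\ q)} \frac{1}{p}
  \ll \frac{\log\log x}{q} \qquad (x \geq 16).
\end{equation}

\section{Connection between the recurrence and $G(\F_{p})$}
\label{modp}

If $\gcd(n,a_{2}) = 1$, the sequence is purely periodic modulo $n$, with period
dividing $|{\rm GL}_{2}(\Z/n\Z)|$. So $u_{\nu} \bmod n$ makes sense for
$\nu \in \Zh$, and we put
\[
  S(n) = \{ \nu \in \Zh : u_{\nu} \equiv 0 \pmod{n} \}.
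\]
If $\gcd(n,a_{2}) > 1$, we put $S(n) = \emptyset$. We identify $R$ with the union of
its classes. Then $N_{R}(x)$ counts the $n \leq x$ with
$R \cap S(n) \neq \emptyset$. Note that $S(n)$ is the intersection of the sets
$S(p^{i})$ with $p^{i} \| n$.

Call $p$ \emph{good} if it does not divide the nonzero integer
$2a_{2}\Delta\eta_{1}\eta_{2}$.

\begin{lem}
\label{zeros}
If $p$ is good, then $G(\F_{p})$ is cyclic of order $p - \legen{\Delta}{p}$, and
\[
  S(p) = \{ \nu \in \Zh : \nu\alpha = \beta \text{ in } G(\F_{p}) \}.
\]
\end{lem}
\begin{proof}
The map $(x_{1},x_{2}) \mapsto x_{1} + x_{2}\sqrt{\Delta}$ identifies $G(\F_{p})$
with $\F_{p}^{\times}$ if $\Delta$ is a square modulo $p$, and with the norm one
subgroup of $\F_{p^{2}}^{\times}$ otherwise. The numbers $\theta_{i}$, $\eta_{i}$ and
$\theta_{1} - \theta_{2}$ are units at $p$. So by \eqref{binet}, $p \mid u_{j}$ if
and only if $(\theta_{1}/\theta_{2})^{j}$ and $\eta_{2}/\eta_{1}$ have the same
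reduction.
\end{proof}

Galois theory in a finite extension detects a weaker condition. For good $p$ and
$m \geq 1$, let
\[
  S_{m}(p) = \{ \nu \in \Zh : \nu\alpha - \beta \in m\, G(\F_{p}) \}.
\]
This set contains $S(p)$. It is either empty or a residue class whose modulus
divides $m$.

Now let $Y \geq T$, where $T$ is larger than $3$, $M$ and every prime that is not
good. If $m$ is the largest divisor of $n$ with $P(m) \leq Y$, put
\begin{equation}
\label{Udef}
  U(n) = R \cap S(m) \cap \bigcap_{p \mid n,\ p > Y} S_{L_{T}}(p).
\end{equation}
Then $R \cap S(n) \subseteq U(n)$, and $U(n) \subseteq U(d)$ whenever $d \mid n$.

Call a prime $p > T$ \emph{regular} if $|G(\F_{p})|$ has no divisor $q^{i} > T$ with
$i \geq 2$, and the index of $\langle \alpha \rangle$ in $G(\F_{p})$ has no prime
factor greater than $T$. Call $n$ \emph{admissible} if
\begin{enumerate}
\item[(a)] there is no $p > T$ with $p^{2} \mid n$,
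\item[(b)] every prime factor $p > Y$ of $n$ is regular, and
\item[(c)] no prime $q > T$ divides $|G(\F_{p})|$ for two different prime factors
$p > T$ of $n$.
\end{enumerate}

\begin{lem}
\label{glue}
If $n$ is admissible and $U(n) \neq \emptyset$, then $R \cap S(n) \neq \emptyset$.
\end{lem}
\begin{proof}
Choose $\nu \in U(n)$, and let $p > Y$ divide $n$. For $q \leq T$, the $q$-part of
$G(\F_{p})$ is killed by $L_{T}$, because $p$ is regular. Since
$\nu \in S_{L_{T}}(p)$, the $q$-component of $\nu\alpha - \beta$ is trivial.

If $q > T$ divides $|G(\F_{p})|$, then the $q$-component of $\alpha$ generates the
$q$-part of $G(\F_{p})$. We can therefore change the coordinate of $\nu$ in $\Z_{q}$
so that the $q$-component of $\nu\alpha - \beta$ becomes trivial. By (a) and (c),
this does not affect the condition imposed by any other prime factor of $n$ greater
than $T$. Nor does it affect membership in $R$ or in $S(p_{0}^{i})$ for
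$p_{0} \leq T$, since these sets have periods with no prime factor greater than $T$.
After making this change for every such pair $(p,q)$, we have
$\nu \in R \cap S(n)$.
\end{proof}

\section{Galois theory}
\label{galois}

We use the preimage representation of \cite{JR} and \cite{CR}, with two points in
place of one. Choose $Q_{m}, P_{m}, P'_{m} \in G(\C)$ so that $Q_{m}$ has order $m$,
$mP_{m} = \alpha$ and $mP'_{m} = \beta$. Make the choices compatibly, so that
$dQ_{dm} = Q_{m}$, $dP_{dm} = P_{m}$ and $dP'_{dm} = P'_{m}$. Let $K_{m}$ be the field
generated by the coordinates of these three points. For
$\sigma \in \Gal(\overline{\Q}/\Q)$, define $(t,b_{1},b_{2})$ by requiring, for all
$m$, that
\[
  \sigma(Q_{m}) = tQ_{m}, \quad \sigma(P_{m}) = P_{m} + b_{1}Q_{m}, \quad
  \sigma(P'_{m}) = P'_{m} + b_{2}Q_{m}.
\]
This gives a continuous homomorphism to $\Zh^{2} \rtimes \Zh^{\times}$, and $\Gamma$
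is its image. The reduction of $\Gamma$ modulo $m$ is $\Gal(K_{m}/\Q)$, which has
order at most $m^{3}$. We have
\[
  K_{m}(\sqrt{\Delta}) = \Q\big(\sqrt{\Delta}, \zeta_{m},
  (\theta_{1}/\theta_{2})^{1/m}, (\eta_{2}/\eta_{1})^{1/m}\big).
\]
Hence $K_{m}$ is unramified at every good $p \nmid m$, and Theorem~\ref{kummer} gives
$[K_{m} : \Q] \gg \varphi(m) m^{2}$. So the closed subgroup $\Gamma$ has finite index
and is open. This proves that $M$ exists.

It follows that $\Gamma$ is the full preimage of its reduction modulo $M$, and that
$\mu$ is a constant multiple of product Haar measure restricted to $\Gamma$. The
components of $g$ at the primes $q \nmid M$ are uniformly distributed. They are
independent of each other and of the components at the primes dividing $M$.

For $g \in \Gamma$, let
\[
  S_{m}(g) = \{ \nu \in \Zh : \nu b_{1} - b_{2} \in (t-1)\Zh + m\Zh \}.
\]
This set depends only on the conjugacy class of $g$ modulo $m$.

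\begin{lem}
\label{frob}
If $p \nmid m$ is good, then $S_{m}(p) = S_{m}(\Frob_{p})$.
\end{lem}
\begin{proof}
Both sets have period $m$, so it is enough to consider $\nu \in \Z$. The $m$th
preimages of $\nu\alpha - \beta$ are the points $\nu P_{m} - P'_{m} + cQ_{m}$ with
$c \in \Z/m\Z$. Reduction modulo a prime above $p$ maps them bijectively to the
preimages in $G(\overline{\F}_{p})$. So $\nu \in S_{m}(p)$ if and only if Frobenius
fixes one of them. This happens if and only if
$\nu b_{1} - b_{2} + (t-1)c \equiv 0 \pmod{m}$ for some $c$.
\end{proof}

Let $\cT_{T}$ be the finite set of residue classes whose modulus divides $L_{T}$. For
$\tau \in \cT_{T}$, put
\[
  \mu_{T}(\tau) = \mu\{ g : S_{L_{T}}(g) = \tau \}.
\]
This is a measure on $\cT_{T}$ of total mass at most $1$.

\begin{lem}
\label{measure}
Let $T \geq M$ and $\nu \in \Zh$.
\begin{enumerate}
\item The distributions of $S(g)$ and $S_{m}(g)$ are invariant under translation by
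$M\Zh$.
\item We have $\mu\{ g : \nu \in S_{L_{T}}(g) \} \ll 1/\log T$.
\item If $h \geq 1$ is an integer with $Mh \leq T$, then
$\mu_{T}(\nu + h\Zh) \gg 1/(h^{3}\log T)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $c \in M\Zh$, the map $(t,b_{1},b_{2}) \mapsto (t,b_{1},b_{2} + cb_{1})$ preserves
$\Gamma$ and $\mu$, and it translates $S(g)$ and $S_{m}(g)$ by $c$. This proves (1).

If $q \nmid M$, the probability that $\nu \in S_{q}(g)$ is
$\frac{q-2}{q-1} + \frac{1}{q(q-1)} = 1 - \frac{1}{q}$. Multiplying over the
$q \leq T$ with $q \nmid M$ gives (2).

For (3), consider the triples with $\gcd(t-1, L_{T}) = Mh$ and
$(b_{1},b_{2}) \equiv (M, \nu M) \pmod{Mh}$. They lie in $\Gamma$ and satisfy
$S_{L_{T}}(g) = \nu + h\Zh$. Their measure is at least
\[
  \frac{1}{(Mh)^{3}} \prod_{q \leq T,\ q \nmid Mh} \left(1 - \frac{1}{q-1}\right).
\]
Since $M$ is even, the product is $\gg 1/\log T$.
\end{proof}

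\section{Density computations}
\label{density}

We first compare the sets $S_{L_{T}}(p)$ with the measure $\mu_{T}$. We need primes
that are much smaller than the degree of $K_{L_{T}}$, so Theorem~\ref{cheb} cannot be
applied to that field. We truncate an inclusion-exclusion formula instead, as in
Brun's pure sieve.

\begin{lem}
\label{equi}
If $T$ is sufficiently large and $X \geq \exp((\log T)^{3})$, then
\[
  \sum_{\tau \in \cT_{T}} \Big| \#\{ p \leq X \text{ good} : S_{L_{T}}(p) = \tau \}
  - \mu_{T}(\tau)\Li(X) \Big| \ll \frac{\Li(X)}{T}.
\]
\end{lem}
\begin{proof}
The primes $p \leq T$ are negligible. By Lemma~\ref{frob}, it suffices to prove that
\begin{equation}
\label{test}
  \sum_{T < p \leq X} F(S_{L_{T}}(\Frob_{p}))
  = \Li(X) \int_{\Gamma} F(S_{L_{T}}(g))\, d\mu + O\left(\frac{\Li(X)}{T}\right)
\end{equation}
uniformly for functions $F$ of subsets of $\Zh$ with $|F| \leq 1$.

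For $q^{i} \| L_{T}$, put $\tau_{q}(g) = S_{q^{i}}(g)$. Then $S_{L_{T}}(g)$ is the
intersection of the $\tau_{q}(g)$. Also, $\tau_{q}(g) = \Zh$ unless $q$ lies in
$J(g) = \{ q \leq T : t \equiv 1 \pmod{q} \}$. For a set $J$ of primes up to $T$, let
\[
  F_{J}(g) = \sum_{J' \subseteq J} (-1)^{|J| - |J'|}
  F\Big( \bigcap_{q \in J'} \tau_{q}(g) \Big).
\]
Then $F(S_{L_{T}}(g)) = \sum_{J} F_{J}(g)$. Moreover $|F_{J}(g)| \leq 2^{|J|}$, and
$F_{J}(g) = 0$ unless $J \subseteq J(g)$. With $k = \lceil \log T \rceil$, we claim that
\begin{equation}
\label{brun}
  \Big| F(S_{L_{T}}(g)) - \sum_{|J| < k} F_{J}(g) \Big| \leq 3^{k} \binom{|J(g)|}{k}.
\end{equation}
The left side vanishes if $|J(g)| < k$. Otherwise it is at most
$1 + \sum_{i < k} 2^{i}\binom{|J(g)|}{i}$, and the claim follows from
$\binom{|J(g)|}{i} \leq \binom{|J(g)|}{k}\binom{k}{i}$.

The binomial coefficient in \eqref{brun} is the sum, over $|J| = k$, of the indicator
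functions of the conditions $J \subseteq J(g)$. Thus we have to average $O(T^{k})$ class
functions, each bounded by $3^{k}$ and defined modulo some $m \leq T^{k}$. By
Theorem~\ref{cheb}, replacing their sums over $p$ by $\Li(X)$ times their integrals costs
\[
  O\big( (3T^{4})^{k} X^{1/2} \log(T^{k}X) \big) = O(X^{3/4})
\]
in total, because $k \log T \ll (\log X)^{2/3}$. Finally, the integral of the right side
of \eqref{brun} is
\[
  \ll \frac{1}{k!} \Big( \sum_{q \leq T} \frac{3}{q-1} \Big)^{k} \ll \frac{1}{T}.
\]
This proves \eqref{test}.
\end{proof}

The next lemma is Hooley's argument \cite{Hooley}. Versions for tori appear in
\cite{Kurlberg} and \cite{Sanna2}.

\begin{lem}
\label{irregular}
For large $T$ and $X \geq T$, the number of primes $T < p \leq X$ that are not regular is
\[
  \ll \Li(X) \left( T^{-1/2} + \frac{\log\log X}{\log X} \right).
\]
\end{lem}
\begin{proof}
The sum of the reciprocals of the prime powers $q^{i} > v$ with $i \geq 2$ is
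$O(v^{-1/2})$. Use Brun--Titchmarsh for $q^{i} \leq X^{1/2}$ and the trivial bound for
larger $q^{i}$. This shows that the first condition in the definition of regularity fails
for $O(\Li(X) T^{-1/2} + X^{3/4})$ primes.

Suppose that $q > T$ divides the index of $\langle \alpha \rangle$. Then $p$ splits
completely in the field generated by the coordinates of $Q_{q}$ and $P_{q}$, which has
degree $q(q-1)$. By Theorem~\ref{cheb}, the primes $q \leq X^{1/2}/\log^{2} X$ account for
$O(\Li(X)/T + X/\log^{2} X)$ values of $p$. Since $p \equiv \pm 1 \pmod{q}$, the primes $q$
from there up to $X^{1/2}\log X$ account for $O(\Li(X)\log\log X/\log X)$ values, by
Brun--Titchmarsh. If $q$ is larger still, then $p$ divides
\[
  \prod_{1 \leq j \leq 2X^{1/2}/\log X}
  \frac{\theta_{1}^{j} - \theta_{2}^{j}}{\theta_{1} - \theta_{2}}.
\]
This nonzero integer has $O(X/\log^{2} X)$ prime factors.
\end{proof}

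We now treat the small prime factors of a divisor. Extend $w$ to $\Zh$ by letting
$w(\nu)$ be the sum of $1/n$ over all $n$ with $\nu \in S(n)$.

\begin{lem}
\label{small}
The function $w$ is finite and continuous on $\Zh$. Suppose that $Y, z \to \infty$ with
$\log\log Y = o(\log z)$. Then
\[
  \sum_{P(m) \leq Y,\ S(m) \cap V \neq \emptyset} \frac{1}{m} = w(\nu) + o(1),
\]
uniformly for $\nu \in \Zh$ and sets $V$ with
$\nu \in V \subseteq \nu + L_{z}\Zh$.
\end{lem}
\begin{proof}
Let $X$ and $z$ be large, and put $T = \min(z, \exp((\log X)^{1/3}))$. If $p$ is good and
$\nu \in S(p) + L_{z}\Zh$, then $\nu \in S_{L_{T}}(p)$. By Lemma~\ref{equi} and
Lemma~\ref{measure}(2), this holds for $O(\Li(X)/\log T)$ primes $p \leq X$. For large
$X_{0}$, partial summation gives
\begin{equation}
\label{tail}
  \sum_{X_{0} < p \leq Y,\ \nu \in S(p) + L_{z}\Zh} \frac{1}{p}
  \ll (\log X_{0})^{-1/3} + \frac{\log\log Y}{\log z},
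\end{equation}
uniformly in $\nu$. Letting first $z$ and then $Y$ tend to infinity shows that the product
\[
  w(\nu) = \prod_{p} \ \sum_{i \geq 0,\ \nu \in S(p^{i})} p^{-i}
\]
converges uniformly. Each factor is continuous, so $w$ is too.

The sum in the lemma is at least the partial product over $p \leq Y$, which is
$w(\nu) + o(1)$. It is at most the same partial product with each $S(p^{i})$ replaced by
$S(p^{i}) + L_{z}\Zh$. For fixed $p^{i}$, these two sets agree once $z$ is large. So the
factors with $p \leq X_{0}$ converge uniformly to those of $w$. By \eqref{tail}, the
remaining factors have product $1 + O((\log X_{0})^{-1/3}) + o(1)$. Now let
$X_{0} \to \infty$.
\end{proof}

In particular $w_{r}$ exists. It is the Haar mean of $w$ on $r + M\Zh$, and
$w_{r} \geq 1$.

The rest of this section concerns only $\Gamma$ and does not use ERH. For
$\nu \equiv r \pmod{M}$, put
\[
  \rho_{r}(z) = \mu\{ g : \nu b_{1} - b_{2} \in (t-1)\Z_{q} \text{ for all } q \leq z \}.
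\]
The substitution in the proof of Lemma~\ref{measure}(1) shows that this does not depend on
the choice of $\nu$. The same is true if we impose only the conditions with $q \mid M$, and
the measure is then $\rho_{r}$. Indeed, a point of $G(\F_{p})$ has order prime to $M$ if and
only if it lies in $M^{i}G(\F_{p})$ for every $i$. A single $i$ decides the matter unless
$q^{i}$ divides $|G(\F_{p})|$ for some $q \mid M$. So the assertion follows from
Lemma~\ref{frob} and the Chebotarev density theorem on letting $i \to \infty$. The triples
with $\gcd(t-1,M^{2}) = M$ and $b_{1} \equiv b_{2} \equiv 0 \pmod{M}$ show that
$\rho_{r} > 0$.

For uniform $t \in \Z_{q}^{\times}$, the probability that $\ord_{q}(t-1) = i$ is
$\frac{q-2}{q-1}$ for $i = 0$ and $q^{-i}$ for $i \geq 1$. Hence
\begin{equation}
\label{local}
  \int_{\Z_{q}^{\times}} |t-1|_{q}\, dt = \frac{q-2}{q-1} + \sum_{i \geq 1} q^{-2i}
  = 1 - \frac{q}{q^{2}-1}.
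\end{equation}
This is the probability of the condition at a prime $q \nmid M$. By Mertens's theorem, as
$z \to \infty$,
\begin{equation}
\label{rhoz}
  \rho_{r}(z) = \rho_{r} \prod_{q \leq z,\ q \nmid M} \left(1 - \frac{q}{q^{2}-1}\right)
  \sim \frac{B_{r}}{\log z}.
\end{equation}

The conditions defining $\delta_{k}(r)$ also split over the primes. Thus $\delta_{k}(r)$ is
the product of a factor coming from the primes dividing $M$ and of
$\prod_{q \nmid M} \delta_{k,q}$. Here $\delta_{k,q}$ is the probability that $k$ independent
conditions $\nu b_{1} - b_{2} \in (t-1)\Z_{q}$ have a common solution $\nu \in \Z_{q}$.

\begin{lem}
\label{euler}
For $q \nmid M$ we have
\[
  \delta_{k,q} = c_{0}^{k} + \sum_{j \geq 1} q^{j} (c_{j}^{k} - c_{j-1}^{k}), \qquad
  c_{j} = 1 - \frac{q}{q^{2}-1} - \frac{q^{2-2j}}{(q+1)(q^{3}-1)}.
\]
Moreover, $\delta_{k}(r)^{1/k} \sim B_{r}/\log k$ as $k \to \infty$.
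\end{lem}
\begin{proof}
The set of common solutions is almost surely empty or a class modulo some $q^{j}$. Its
distribution is invariant under all translations of $\Z_{q}$. So $\delta_{k,q}$ is the sum
over $j$ of $q^{j}$ times the probability that this set equals $q^{j}\Z_{q}$. One condition
holds on all of $q^{j}\Z_{q}$ if and only if $t-1$ divides both $b_{2}$ and $q^{j}b_{1}$.
This has probability
\[
  \frac{q-2}{q-1} + \sum_{i \geq 1} q^{-2i} \min(1, q^{j-i}) = c_{j},
\]
and the formula follows.

For an upper bound on $\delta_{k}(r)$, take $z = k/\log k$ and $\nu \equiv r \pmod{M}$. Let
$q^{i} \| L_{z}$. The condition $\nu \in S_{q^{i}}(g)$ differs from the condition at $q$ in
$\rho_{r}(z)$ only when $q^{i+1} \mid t-1$ and $q^{i} \mid \nu b_{1} - b_{2}$. This has
probability $O(1/(qz))$. Comparing the local factors gives
$\mu\{ g : \nu \in S_{L_{z}}(g) \} = (1 + o(1))\rho_{r}(z)$. Summing over $\nu$ modulo
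$L_{z}$, we obtain
\[
  \delta_{k}(r) \leq L_{z} \big( (1 + o(1)) \rho_{r}(z) \big)^{k},
  \qquad L_{z} = e^{o(k)}.
\]

For a lower bound, let $q > 2k > M$. There is a common solution at $q$ unless two of the
triples have $t \equiv 1 \pmod{q}$, or one has $t - 1 \equiv b_{1} \equiv 0 \pmod{q}$. So
$\delta_{k,q} \geq 1 - k^{2}/(q-1)^{2}$. Using one fixed $\nu$ at all $q \leq 2k$, we get
\[
  \delta_{k}(r) \geq \rho_{r}(2k)^{k} \prod_{q > 2k} \delta_{k,q}
  \geq \rho_{r}(2k)^{k} e^{-O(k/\log k)}.
\]
Both bounds have the required form by \eqref{rhoz}.
\end{proof}

\begin{rem}
For $k = 1$ the formula gives $\delta_{1,q} = 1 - q/(q^{3}-1)$, the Euler factor of
Stephens's constant \cite{Stephens}.
\end{rem}

\section{Counting the divisors}
\label{count}

For the rest of the paper $x$ is large, and
\[
  y = \log\log x, \quad z = y^{1/10}, \quad T = y^{10}, \quad Y = \exp((\log T)^{3}).
\]
Write $\cT = \cT_{T}$. Call a residue class \emph{fine} if its modulus is divisible by
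$L_{z}$. For $A \subseteq \Zh$, let
\[
  \kappa(A) = \mu_{T}\{ \tau \in \cT : \tau \cap A \neq \emptyset \}.
\]
If $S_{L_{T}}(g)$ meets $\nu + L_{z}\Zh$, then $\nu \in S_{L_{z}}(g)$. So parts (3) and (2)
of Lemma~\ref{measure} give
\begin{equation}
\label{kappa}
\begin{aligned}
  \kappa(A) &\gg 1/\log y && \text{if } A \neq \emptyset,\\
  \kappa(A) &\ll 1/\log y && \text{if } A \text{ lies in a fine class.}
\end{aligned}
\end{equation}

Let $\lambda$ be a nonnegative function on $\cT$, and let $\| \cdot \|$ denote the
$\ell^{1}$ norm. For $I \subseteq \cT$, let $V_{I}$ be the intersection of the classes in
$I$, with $V_{\emptyset} = \Zh$. Define
\[
  \wt_{\lambda}(I) = \prod_{\tau \in I} (e^{\lambda(\tau)} - 1), \qquad
  \Phi_{A}(\lambda) = \sum_{I \subseteq \cT,\ V_{I} \cap A \neq \emptyset} \wt_{\lambda}(I).
\]
In the language of statistical mechanics, $\Phi_{A}$ is the partition function of a hard-core
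gas of congruences.

\begin{lem}
\label{partition}
Let $A \subseteq \Zh$.
\begin{enumerate}
\item We have $\partial \Phi_{A}/\partial \lambda(\tau) = \Phi_{A \cap \tau}$. Hence
$\Phi_{A}(\lambda) \leq e^{\|\lambda - \lambda'\|} \Phi_{A}(\lambda')$ for all nonnegative
$\lambda$ and $\lambda'$.
\item Suppose that $\|\lambda - s\mu_{T}\| \leq 1$ for some $s \geq y/2$. Then the terms of
$\Phi_{A}(\lambda)$ for which $V_{I}$ is not fine sum to at most $\Phi_{A}(\lambda)/y$.
\end{enumerate}
\end{lem}
\begin{proof}
Pair each $I$ not containing $\tau$ with $I \cup \{\tau\}$. Both sides of the identity in (1)
then equal $e^{\lambda(\tau)} \sum \wt_{\lambda}(I)$, summed over the $I \not\ni \tau$ for
which $V_{I}$ meets $A \cap \tau$. Since $0 \leq \Phi_{A \cap \tau} \leq \Phi_{A}$, all partial
derivatives of $\log \Phi_{A}$ lie in $[0,1]$ when $A \neq \emptyset$. This proves (1).

If $V_{I}$ is nonempty and not fine, there is a prime power $h \leq z$ such that $I$ contains
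no class of modulus $h$. Fix $h$. For each such $I$ occurring in $\Phi_{A}$, choose
$\nu \in V_{I} \cap A$ and add the class $\nu + h\Zh$ to $I$. The result also occurs in
$\Phi_{A}$, and it determines $I$. By Lemma~\ref{measure}(3),
\[
  \lambda(\nu + h\Zh) \geq s\mu_{T}(\nu + h\Zh) - 1 \geq y^{1/2}.
\]
So the weight is multiplied by at least $e^{\sqrt{y}} - 1$. Summing over $h$, the terms in
question contribute at most $z\Phi_{A}(\lambda)/(e^{\sqrt{y}} - 1)$.
\end{proof}

To apply this to integers, let
\[
  \lambda_{x}(\tau) = \sum_{Y < p \leq x,\ S_{L_{T}}(p) = \tau} \log \frac{p}{p-1},
  \qquad y' = y - \log\log Y.
\]
Lemma~\ref{equi} and partial summation give
\begin{equation}
\label{close}
  \|\lambda_{x} - y'\mu_{T}\| \ll y/T.
\end{equation}
Consider the integers $n$ whose prime factors lie in $(Y,x]$ and satisfy
$\{ S_{L_{T}}(p) : p \mid n \} = I$. The sum of their reciprocals is exactly
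$\wt_{\lambda_{x}}(I)$.

With $U(n)$ as in \eqref{Udef}, let $f(n) = 1$ if $U(n) \neq \emptyset$ and $f(n) = 0$
otherwise. Write $\kappa(n) = \kappa(U(n))$. Then
\begin{align}
\label{Hdef}
  H &:= \sum_{P(d) \leq x} \frac{f(d)}{d}
  = \sum_{P(m) \leq Y} \frac{1}{m} \Phi_{R \cap S(m)}(\lambda_{x}),\\
\label{Wdef}
  W &:= \sum_{P(d) \leq x} \frac{\kappa(d)}{d}
  = \sum_{P(m) \leq Y} \frac{1}{m} \sum_{\tau \in \cT} \mu_{T}(\tau)
  \Phi_{R \cap S(m) \cap \tau}(\lambda_{x}).
\end{align}
From \eqref{kappa}, and from Lemma~\ref{partition}(2) applied to each term of \eqref{Hdef},
we obtain
\begin{equation}
\label{moments}
  W \gg \frac{H}{\log y}, \qquad
  \sum_{P(d) \leq x} \frac{\kappa(d)^{2}}{d} \ll \frac{H}{(\log y)^{2}}.
\end{equation}

\begin{lem}
\label{toW}
We have $N_{R}(x) \sim xW/\log x$.
\end{lem}
\begin{proof}
By \eqref{moments}, it is enough to show that
\begin{equation}
\label{goal}
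  N_{R}(x) \log x = xW + O\big( xH/(\log y)^{2} \big).
\end{equation}
We use Chebyshev's identity $\log n = \sum_{k \mid n} \Lambda(k)$, as is usual for mean values
of multiplicative functions. The inequality $f(dk) \leq f(d)$ takes the place of
multiplicativity. In particular, the multiples of any $k$ contribute at most $H/k$ to $H$.

For $p > Y$ we have $U(dp) = U(d) \cap S_{L_{T}}(p)$. So Lemma~\ref{equi} and partial
summation give, for $X \geq Y^{2}$,
\begin{equation}
\label{insert}
  \sum_{Y < p \leq X} f(dp) \log p = \kappa(d) X + O\big( f(d) X/T \big).
\end{equation}
The same formula holds for $\sum_{k \leq X} f(dk)\Lambda(k)$, because the additional terms
total $O(f(d)X^{1/2})$.

We begin with the upper bound. For $2 \leq v \leq x$,
\[
  \sum_{n \leq v} f(n) \log v \leq \sum_{n \leq v} f(n) \frac{v}{n}
  + \sum_{d \leq v} f(d) \sum_{k \leq v/d} \Lambda(k) \ll vH.
\]
By partial summation, it follows that
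\[
  \sum_{n \leq x} f(n) \log \frac{x}{n} \ll \frac{xH}{\log x}, \qquad
  \sum_{x/Y^{2} < d \leq x} \frac{f(d)}{d} \ll \frac{H \log Y}{\log x}.
\]
Using \eqref{insert} for $d \leq x/Y^{2}$, we conclude that
\begin{align*}
  N_{R}(x) \log x &\leq \sum_{d \leq x} \sum_{k \leq x/d} f(dk)\Lambda(k)
  + O\left( \frac{xH}{\log x} \right)\\
  &\leq xW + O\left( \frac{xH}{T} + \frac{xH\log Y}{\log x} \right).
\end{align*}

For the lower bound, Lemma~\ref{glue} gives
\begin{equation}
\label{lower}
  N_{R}(x) \log x \geq \sum_{d \leq \sqrt{x}} \
  \sum_{\substack{Y < p \leq x/d \\ dp \text{ admissible}}} f(dp) \log p.
\end{equation}
We show that the admissibility condition can be dropped. By Lemma~\ref{irregular} and
\eqref{BT}, the sum of $f(d)/d$ over inadmissible $d \leq x$ is
\[
  \ll H \bigg( \sum_{p > T} \frac{1}{p^{2}}
  + \sum_{\substack{Y < p \leq x \\ p \text{ not regular}}} \frac{1}{p}
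  + \sum_{q > T} \frac{y^{2}}{q^{2}} \bigg)
  \ll H \left( \frac{y}{T^{1/2}} + \frac{\log\log Y}{\log Y} \right).
\]
This is $O(H/(\log y)^{2})$.

Now let $d \leq \sqrt{x}$ be admissible, and put $X = x/d$. Let $\mathcal{Q}(d)$ be the set of
primes $q > T$ that divide $|G(\F_{p_{0}})|$ for some prime factor $p_{0} > T$ of $d$. It has
$O(\log x)$ elements. If $dp$ is not admissible, then $p \mid d$, or $p$ is not regular, or
$p \equiv \pm 1 \pmod{q}$ for some $q \in \mathcal{Q}(d)$. Apply Lemma~\ref{irregular}, the
Brun--Titchmarsh inequality for $q \leq X^{1/2}$, and the trivial bound for larger $q$. The sum
of $\log p$ over these $p \leq X$ is then
\[
  \ll X \Big( T^{-1/2} + \sum_{q \in \mathcal{Q}(d)} \frac{1}{q} \Big).
\]
By \eqref{BT} again,
\[
  \sum_{d \leq x} \frac{f(d)}{d} \sum_{q \in \mathcal{Q}(d)} \frac{1}{q}
  \ll H \sum_{q > T} \frac{y}{q^{2}} \ll \frac{Hy}{T}.
\]
So \eqref{lower} and \eqref{insert} give
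\[
  N_{R}(x) \log x \geq x \sum_{d \leq \sqrt{x}} \frac{\kappa(d)}{d}
  - O\left( \frac{xH}{(\log y)^{2}} \right).
\]

It remains to restore the terms of $W$ with $d > \sqrt{x}$. In the following sums $d$ and $k$
have no prime factor greater than $x$. By Lemma~\ref{equi} and partial summation,
\[
  \sum_{k} \frac{f(dk)\Lambda(k)}{k} \leq \big( \kappa(d) + O(1/T) \big) \log x.
\]
Since $\kappa(dk) \leq \kappa(d) f(dk)$, we get
\begin{align*}
  \sum_{d > \sqrt{x}} \frac{\kappa(d)}{d}
  &\leq \frac{2}{\log x} \sum_{d} \frac{\kappa(d) \log d}{d}
  \leq \frac{2}{\log x} \sum_{d} \frac{\kappa(d)}{d} \sum_{k} \frac{f(dk)\Lambda(k)}{k}\\
  &\ll \sum_{d} \frac{\kappa(d)^{2}}{d} + \frac{H}{T}.
\end{align*}
This is $O(H/(\log y)^{2})$ by \eqref{moments}, and \eqref{goal} follows.
\end{proof}

We can now finish the proof of the main theorem by evaluating $W$.

\begin{proof}[Proof of Theorem~\ref{main}]
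Put $\phi_{A}(s) = \Phi_{A}(s\mu_{T})$, and write $\phi_{r}$ when $A = r + M\Zh$. By
Lemma~\ref{partition}(1), \eqref{close} and \eqref{Wdef},
\begin{equation}
\label{Wmodel}
  W \sim \sum_{P(m) \leq Y} \frac{1}{m} \phi'_{R \cap S(m)}(y').
\end{equation}
For $V \in \cT$, let $\pi_{s}(V)$ be the sum of $\mu_{T}(\tau)\wt_{s\mu_{T}}(I)$ over the pairs
$(\tau, I)$ with $\tau \cap V_{I} = V$. Lemma~\ref{partition}(1) gives
\begin{equation}
\label{derivs}
  \phi'_{A}(s) = \sum_{V \cap A \neq \emptyset} \pi_{s}(V), \qquad
  \phi''_{A}(s) = \sum_{V \in \cT} \pi_{s}(V) \kappa(V \cap A).
\end{equation}
Let $s \geq y/2$. By Lemma~\ref{partition}(2), applied to each $A \cap \tau$, the classes $V$
that are not fine contribute at most $\phi'_{A}(s)/y$ to the first sum.

Substitute \eqref{derivs} into \eqref{Wmodel}. The classes $V$ that are not fine contribute
$O(\phi'_{R}(y') (\log Y)/y)$, which is $o(\sum_{r \in R} \phi'_{r}(y'))$. A fine class $V$ that
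meets $R$ lies in a single class $r \in R$. By Lemma~\ref{small}, the coefficient of
$\pi_{y'}(V)$ is the mean of $w$ on $V$, plus $o(1)$. By Lemma~\ref{measure}(1), $\pi_{y'}$ takes
the same value on all classes of a given modulus inside $r + M\Zh$. So these means average to
$w_{r}$, and
\begin{equation}
\label{Wsum}
  W \sim \sum_{r \in R} w_{r} \phi'_{r}(y').
\end{equation}

Next, \eqref{kappa} and \eqref{derivs} show that
$0 \leq \phi''_{r}(s) \ll \phi'_{r}(s)/\log y$ for $s \geq y/2$. Since
$y - y' = 3\log\log T = o(\log y)$, it follows that $\phi'_{r}(y') \sim \phi'_{r}(y)$.

Finally we remove the truncation at $T$. Expanding the exponentials gives
$\phi_{r}(s) = \sum_{k \geq 0} \delta^{T}_{k} s^{k}/k!$, where $\delta^{T}_{k}$ is defined like
$\delta_{k}(r)$ with $S_{L_{T}}(g_{i})$ in place of $S(g_{i})$. Clearly
$\delta_{k}(r) \leq \delta^{T}_{k}$. The argument of Lemma~\ref{glue} shows that a $k$-tuple
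counted by $\delta^{T}_{k}$ is also counted by $\delta_{k}(r)$, unless one of the following
occurs:
\begin{itemize}
\item one triple has $t - 1$ divisible by some $q^{i} > T$ with $i \geq 2$, or has
$t - 1 \equiv b_{1} \equiv 0 \pmod{q}$ for some $q > T$;
\item two triples have $t \equiv 1 \pmod{q}$ for the same $q > T$.
\end{itemize}
For a given triple the first event has probability $O(T^{-1/2})$. For a given pair the second has
probability $O(1/T)$. In either case the other triples must still have a common solution in the
truncated problem. With $\delta^{T}_{-1} = 0$, we therefore have
\[
  \delta^{T}_{k} - \delta_{k}(r) \ll \frac{k\, \delta^{T}_{k-1}}{T^{1/2}}
  + \frac{k(k-1)\, \delta^{T}_{k-2}}{T}.
\]
Multiply by $y^{k-1}/(k-1)!$ and sum over $k \geq 1$. Since $\phi'_{r} \leq \phi_{r}$, this gives
\[
  0 \leq \phi'_{r}(y) - E_{r}(y) \ll \left( \frac{y}{T^{1/2}} + \frac{y^{2}}{T} \right) \phi_{r}(y).
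\]
On the other hand, \eqref{kappa} gives
\[
  \phi'_{r}(y) = \sum_{I \subseteq \cT} \wt_{y\mu_{T}}(I)\, \kappa\big( V_{I} \cap (r + M\Zh) \big)
  \gg \frac{\phi_{r}(y)}{\log y}.
\]
Hence $\phi'_{r}(y) \sim E_{r}(y)$. The theorem now follows from \eqref{Wsum} and
Lemma~\ref{toW}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
The terms of $E_{r}(y)$ with $k \leq y/(\log y)^{3}$ sum to at most
$\exp(O(y/(\log y)^{2}))$. For larger $k$, Lemma~\ref{euler} gives
$\delta_{k+1}(r) \leq ((B_{r} + o(1))/\log y)^{k}$. Therefore
\[
  E_{r}(y) \leq \exp\big( (B_{r} + o(1))\, y/\log y \big).
\]
By Lemma~\ref{euler} and Stirling's formula, the single term
$k = \lfloor B_{r} y/\log y \rfloor$ gives the matching lower bound. The statement about
$N_{R}(x)$ then follows from Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Here $\Delta = 5$, $\theta_{1}\theta_{2} = -1$ and $\eta_{1}\eta_{2} = -11$. Fix an integer $r$. The
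point $r\alpha - \beta$ corresponds to $\xi = \eta/\overline{\eta}$, where
$\eta = \eta_{1}\theta_{1}^{r}$ has norm $D = (-1)^{r+1} \cdot 11$. We determine the joint
distribution of $t$ and $b = rb_{1} - b_{2}$.

Let $c \in \Zh^{\times}$ be the cyclotomic character, and let $\epsilon = \legen{c}{5}$ give the
action on $\sqrt{5}$. Then $t = \epsilon c$. Since $\legen{-1}{5} = 1$, we have
$\epsilon = \legen{t}{5}$ and $c = \epsilon t$. So $t$ is uniform on $\Zh^{\times}$, and its kernel
is $\Gal(\overline{\Q}/\Q^{\rm ab})$. On this kernel $b$ is the Kummer character of $\xi$.

If $\xi^{1/m} \in \Q^{\rm ab}$, then Theorem~\ref{abelian} shows that $\xi^{2}$ is an $m$th power in
$\Q(\sqrt{5})$. As $\xi$ has valuation $\pm 1$ at the primes above $11$, this forces $m \mid 2$. The
square roots of $\xi$ are $\pm\eta/\sqrt{D}$, and the corresponding points of $G$ have field of
definition $\Q(\sqrt{D})$. Hence, for given $t$, the value $b$ is uniform on a class modulo $2$, and
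it is even exactly when $\sqrt{D}$ is fixed. Using $c = \epsilon t$, we find that the action on
$\sqrt{D}$ is by
\[
  \chi(t) = \begin{cases}
    \chi_{4}(t) \legen{t}{11} & \text{ if } D = 11,\\[2pt]
    \legen{t}{5} \legen{t}{11} & \text{ if } D = -11,
  \end{cases}
\]
where $\chi_{4}$ is the nontrivial character modulo $4$. Since $t - 1$ is always even,
\[
  \rho_{r}(v) = \int_{\Zh^{\times}} (1 + \chi(t)) \prod_{q \leq v} |t-1|_{q}\, dt
  \qquad (v \geq 11).
\]

The computation in \eqref{local} also gives
\[
  \int_{\Z_{2}^{\times}} \chi_{4}(t) |t-1|_{2}\, dt = -\frac{1}{6}, \qquad
  \int_{\Z_{q}^{\times}} \legen{t}{q} |t-1|_{q}\, dt = -\frac{q}{q^{2}-1} \quad (q > 2).
\]
The ratios of these integrals to \eqref{local} are $-\frac{1}{2}$, $-\frac{5}{19}$ and
$-\frac{11}{109}$ for $q = 2$, $5$ and $11$. Comparing with \eqref{rhoz}, we obtain
\[
  \frac{B_{r}}{C} = \begin{cases}
    1 + \frac{1}{2} \cdot \frac{11}{109} = \frac{229}{218} & \text{ if } r \text{ is odd,}\\[2pt]
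    1 + \frac{5}{19} \cdot \frac{11}{109} = \frac{2126}{2071} & \text{ if } r \text{ is even.}
  \end{cases}
\]
The first value is the larger one, so the last assertion follows from Theorem~\ref{growth}.
\end{proof}

\end{document}
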